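\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem{citethm}{Theorem}
\renewcommand{\thecitethm}{\Alph{citethm}}

\providecommand{\RR}{\mathbb{R}}
\providecommand{\eps}{\epsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\sos}[1]{\Sigma^2(#1)}

\begin{document}

\title[The operator-theoretic Positivstellensatz]{A short proof of the archimedean operator-theoretic Positivstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{real algebraic geometry, quadratic modules, algebras with involution}

\subjclass[2020]{14P, 13J30, 47A56}


\begin{abstract}
We give an elementary proof of Cimpri\v c's archimedean positivstellensatz for operator-valued
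polynomials, in its full generality. It consists of one algebraic identity, which is used twice,
and Zorn's lemma. It needs no separation theorem, compactness, extreme points or Hilbert spaces,
and it does not assume the scalar case. The theorems of Putinar, Jacobi and Scherer--Hol are
obtained along with it.
\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}

Throughout, algebras and their homomorphisms are unital, $R$ is a commutative real algebra with
trivial involution, and $\Hom(R,\RR)$ is the set of its real algebra homomorphisms to $\RR$
(also called multiplicative states). Let $B$ be a real or complex $\ast$-algebra with hermitian
part $B_h$. A \textit{quadratic module} in $B$ is a subset $M$ of $B_h$ that contains $1$ and is
closed under addition and under the maps $m \mapsto b^\ast m b$, $b \in B$. It is
\textit{archimedean} if each $b \in B_h$ admits a real $k>0$ with $k \pm b \in M$. If this
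holds for the set $\sos{B}$ of all sums of elements $b^\ast b$, then $B$ is called
\textit{algebraically bounded}.

The model for the results below was found by Putinar \cite{pu} for polynomial algebras and by
Jacobi \cite{jac} in general, see also \cite[Theorem 5.4.4]{mm}.

\begin{citethm}
\label{jacobi}
Suppose that $M$ is an archimedean quadratic module in $R$ and that $p \in R$ satisfies
$\phi(p)>0$ whenever $\phi \in \Hom(R,\RR)$ is nonnegative on $M$. Then $p-\eps \in M$ for some
real $\eps>0$.
\end{citethm}

To allow operator coefficients, one replaces $R$ with $R \otimes A$, where $A$ is a $\ast$-algebra
and the tensor product is over $\RR$. Its hermitian part is $R \otimes A_h$. We regard its elements
as $A$-valued functions on $\Hom(R,\RR)$ and abbreviate
\[
b(\phi):=(\phi \otimes \id_A)(b), \qquad M(\phi):=\{m(\phi) \mid m \in M\}.
\]
For matrix polynomials, the next result is due to Scherer and Hol \cite[Corollary 1]{hs}.
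Klep and Schweighofer \cite[Theorem 13]{ks} reproved it by means of pure states.

\begin{citethm}
\label{scherer-hol}
Suppose that $M$ is an archimedean quadratic module in $M_\nu(R)=R \otimes M_\nu(\RR)$ and that
$p \in M_\nu(R)_h$. If $p(\phi)$ is positive definite whenever $M(\phi)$ consists of positive
semidefinite matrices, then $p-\eps \in M$ for some real $\eps>0$.
\end{citethm}

Both results are contained in the main theorem of Cimpri\v c's paper \cite{c1}, from which he also
derived the theorems of Ambrozie--Vasilescu \cite{av} and Dritschel--Rovnyak \cite{dr}.

\begin{citethm}
\label{cimpric}
Suppose that $A$ is a real or complex $\ast$-algebra and $M$ is an archimedean quadratic module in
$R \otimes A$. Then these two conditions on $p \in R \otimes A_h$ are equivalent:
\begin{enumerate}
\item $p-\eps \in M$ for some real $\eps>0$.
\item Each $\phi \in \Hom(R,\RR)$ admits a real $\eps_\phi>0$ with $p(\phi)-\eps_\phi \in M(\phi)$.
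\end{enumerate}
When $A$ is algebraically bounded, a quadratic module $M$ in $R \otimes A$ is archimedean as soon as
$M \cap R:=\{r \in R \mid r \otimes 1 \in M\}$ is archimedean in $R$.
\end{citethm}

The proof in \cite{c1} has two stages. First, the separation, Banach--Alaoglu and Krein--Milman
theorems reduce the problem to extreme states. Second, extreme states are shown to factorize over
the center. This relies on the GNS construction and on the positivity of a product of commuting
positive operators. The Hilbert spaces can be traded for an approximation argument. Burgdorf,
Scheiderer and Schweighofer \cite[Section 4]{bss} use the Taylor polynomials of $\sqrt{1-x}$ in the
commutative case, and their method is adapted to matrix polynomials in \cite[Section 6]{c2}.
Another approximation argument for products in the commutative case is given by Schm\"udgen and
Sch\"otz \cite[Section 3]{ss}. Such changes leave the first stage in place.

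Our purpose is to prove Theorem \ref{cimpric} without either stage. We show that a proper
archimedean cone remains proper when all $R$-multiples of a boundary point are adjoined to it
(Lemma \ref{boundary}). A maximal proper cone must then contain an $R$-submodule of real codimension
one, and the action of $R$ on the quotient line is the required $\phi$ (Proposition \ref{state}).
Zorn's lemma is the only outside result used. For finitely generated $R$ it can be omitted too,
see section \ref{lastsec}.

The closest earlier argument is the algebraic proof of the scalar Theorem \ref{jacobi} in
Marshall's book \cite[Chapter 5]{mm}, which builds on \cite{jac}. There one shows that a maximal
proper quadratic module $Q$ satisfies $Q \cup -Q=R$, and that in the archimedean case it defines a
ring homomorphism. This gives $sp \in 1+M$ for a sum of squares $s$. The denominator $s$ is then
removed by an iteration based on the expansion of $(k-s)^2(p+t)$. We take both this expansion and
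the use of maximal cones from that proof. What we add is the observation that at a boundary point
the expansion works for an \textit{arbitrary} $s \in R$. It therefore does the work of the other
steps as well, and the iteration disappears. Since no two elements of the cone are ever multiplied,
noncommutative coefficients require no additional argument.

\section{Maximal cones}
\label{conesec}

In this section $V$ is an $R$-module and $u$ is a fixed element of $V$. By a \textit{cone} we mean
a subset $N$ of $V$ such that
\[
u \in N, \qquad N+N \subseteq N, \qquad r^2 N \subseteq N \ \mbox{ for all } r \in R.
\]
In particular, $N$ is closed under multiplication by nonnegative reals. We call $N$ \textit{proper}
if $-u \notin N$, and \textit{archimedean} if each $v \in V$ admits a real $k>0$ with
$ku \pm v \in N$. A cone that contains an archimedean cone is archimedean. An archimedean cone that
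is not proper equals $V$, because $v=(ku+v)+k(-u)$.

For a proper archimedean cone $N$ and $v \in V$ put
\[
\lambda_N(v):=\sup\{t \in \RR \mid v-tu \in N\}.
\]
This is a real number. Indeed, if $ku \pm v \in N$, then the set contains $-k$, and each of its
elements $t$ satisfies $(k-t)u \in N$, so that $t \le k$.

\begin{lem}
\label{boundary}
Let $N$ be a proper archimedean cone, $v \in V$ and $w:=v-\lambda_N(v)u$. Then the cone $N+Rw$ is proper.
\end{lem}

\begin{proof}
By the definition of $\lambda_N$, we have $w+\delta u \in N$ and $w-\delta u \notin N$ for all real
$\delta>0$. Assume that $-u \in N+Rw$, i.e. that $sw-u \in N$ for some $s \in R$. As $N$ is
archimedean, we can choose first a real $k>1$ with $ku-s^2w \in N$ and then a real $\delta>0$ with
$u-\delta(k-s)^2u \in N$. All four summands on the right-hand side of
\begin{align*}
k^2w-(k-1)u = {} & (k-s)^2(w+\delta u)+2k(sw-u) \\
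& +(ku-s^2w)+\big(u-\delta(k-s)^2u\big)
\end{align*}
belong to $N$. Hence $w-\frac{k-1}{k^2}u \in N$, a contradiction.
\end{proof}

\begin{prop}
\label{state}
Let $M$ be a proper archimedean cone and $p \in V$. Then there are a linear functional
$\omega \colon V \to \RR$ and $\phi \in \Hom(R,\RR)$ such that $\omega(u)=1$, $\omega(M) \ge 0$,
$\omega(p)=\lambda_M(p)$ and
\[
\omega(rv)=\phi(r)\omega(v) \quad \mbox{for all } r \in R, \ v \in V.
\]
\end{prop}

\begin{proof}
The cone $M+R(p-\lambda_M(p)u)$ is proper by Lemma \ref{boundary}. The union of a chain of proper
cones is a proper cone, so Zorn's lemma enlarges this cone to a maximal proper cone $N$, which is
again archimedean. The set
\[
W:=\{w \in V \mid Rw \subseteq N\}
\]
is an $R$-submodule of $V$ that contains $p-\lambda_M(p)u$ but not $u$.

By Lemma \ref{boundary} and the maximality of $N$, we have $v-\lambda_N(v)u \in W$ for every
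$v \in V$. Thus $V/W$ is a one-dimensional real vector space with basis $u+W$, and
$\omega:=\lambda_N$ gives the coordinate in this basis. So $\omega$ is linear, $\omega(u)=1$ and
$\omega(p)=\lambda_M(p)$. By its definition, $\lambda_N$ is nonnegative on $N \supseteq M$.
Finally, the action of $R$ on $V/W$ is a homomorphism
$\phi \colon R \to \mathrm{End}_\RR(V/W)=\RR$, which means that $\omega(rv)=\phi(r)\omega(v)$.
\end{proof}

For $R=\RR$, this is the classical way to obtain a state from a maximal order ideal, cf. \cite{kad}.
If the condition on $\omega(p)$ is dropped, the statement becomes a version of Krein's theorem on
common eigenfunctionals of commuting positive operators \cite{kr}.

Proposition \ref{state} also gives the criterion by factorizable states from
\cite[Proposition 1]{c1}. We record it, although it is not needed later.

\begin{cor}
Let $M$ be an archimedean quadratic module in a $\ast$-algebra $B$ and $p \in B_h$. Suppose that
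$\omega(p)>0$ for each linear functional $\omega$ on $B_h$ which satisfies $\omega(1)=1$,
$\omega(M) \ge 0$ and $\omega(zb)=\omega(z)\omega(b)$ for all $z,b \in B_h$ with $z$ central.
Then $p-\eps \in M$ for some real $\eps>0$.
\end{cor}

\begin{proof}
Take $V=B_h$, $u=1$, and let $R$ consist of the central hermitian elements of $B$. If $M$ is not
proper, then $M=B_h$. Otherwise, the functional from Proposition \ref{state} has the listed
properties, since $\phi(z)=\omega(z \cdot 1)$. Hence $\lambda_M(p)=\omega(p)>0$.
\end{proof}

\section{Theorem \ref{cimpric}}

We now prove Theorem \ref{cimpric}, together with the two further equivalences that appear in its
extended form \cite[Theorem 6]{c1}.

\begin{thm}
\label{mainthm}
Suppose that $A$ is a real or complex $\ast$-algebra, $M$ is an archimedean quadratic module in
$B:=R \otimes A$ and $p \in B_h$. In the following list, where $\phi$ runs through $\Hom(R,\RR)$,
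we have $(1) \Leftrightarrow (2)$, $(1') \Leftrightarrow (2')$ and $(1'') \Leftrightarrow (2'')$.
\begin{enumerate}
\item[$(1)$] $p-\eps \in M$ for some real $\eps>0$.
\item[$(2)$] Each $\phi$ admits a real $\eps_\phi>0$ with $p(\phi)-\eps_\phi \in M(\phi)$.
\smallskip
\item[$(1')$] $p+\eps \in M$ for all real $\eps>0$.
\item[$(2')$] $p(\phi)+\eps \in M(\phi)$ for all $\phi$ and all real $\eps>0$.
\smallskip
\item[$(1'')$] $\sum_i c_i^\ast p c_i-1 \in M$ for some finite family of $c_i \in B$.
\item[$(2'')$] Each $\phi$ admits a finite family of $d_i \in A$ with
$\sum_i d_i^\ast p(\phi) d_i-1 \in M(\phi)$.
\end{enumerate}
\end{thm}

\begin{proof}
The map $b \mapsto b(\phi)$ is a $\ast$-homomorphism from $B$ onto $A$. Applying it, we get the
three implications from left to right.

Assume (2). The set $M$ is an archimedean cone in the $R$-module $V=B_h$ with $u=1$, because
$r^2m=(r \otimes 1)^\ast m (r \otimes 1)$. If it is not proper, then $M=B_h$ and (1) holds.
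Otherwise take $\omega$ and $\phi$ from Proposition \ref{state}. For $r \in R$ and $a \in A_h$ we
have $\omega(r \otimes a)=\phi(r)\omega(1 \otimes a)$, so
\[
\omega(b)=\omega(1 \otimes b(\phi)) \quad \mbox{for all } b \in B_h.
\]
By (2), there is $m \in M$ such that $p$ and $\eps_\phi+m$ have the same value at $\phi$. Therefore
\[
\lambda_M(p)=\omega(p)=\eps_\phi+\omega(m)>0,
\]
which is (1).

If $(2')$ holds and $\eps>0$, then $p+\eps$ satisfies (2) with $\eps_\phi=\eps/2$. Hence it
satisfies (1), and so it belongs to $M$.

If $(2'')$ holds, consider the archimedean quadratic module $N$ of all elements
$m-\sum_i c_i^\ast p c_i$ with $m \in M$ and finitely many $c_i \in B$. Taking $c_i=1 \otimes d_i$,
we see that $-1 \in N(\phi)$ for every $\phi$. The implication $(2) \Rightarrow (1)$ for $N$ and the
element $0$ gives $-\eps \in N$ for some $\eps>0$. Thus $-1 \in N$, which is $(1'')$.
\end{proof}

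\begin{proof}[Proof of Theorem \ref{cimpric}]
Only the last sentence remains to be proved. Given $r \in R$ and $a \in A_h$, choose reals $k,l>0$
with $k-r^2 \in M \cap R$ and $l-a^2 \in \sos{A}$. Then
\[
k+l \pm 2\, r \otimes a=(r \otimes 1 \pm 1 \otimes a)^2+(k-r^2) \otimes 1+1 \otimes (l-a^2) \in M.
\]
Every element of $R \otimes A_h$ is a finite sum of such tensors $r \otimes a$, so $M$ is archimedean.
\end{proof}

\section{Theorems \ref{jacobi} and \ref{scherer-hol} and affine algebras}
\label{lastsec}

Theorems \ref{jacobi} and \ref{scherer-hol} were not used above, so we obtain proofs of them as well.
The first is the case $\nu=1$ of the second, which follows from Theorem \ref{cimpric} as in
\cite[Section 3]{c1}.

\begin{proof}[Proof of Theorem \ref{scherer-hol}]
We check condition (2). For each $\phi$, the set $M(\phi)$ is an archimedean quadratic module in
$M_\nu(\RR)$, so it contains all positive semidefinite matrices. If it contains no other matrices,
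then $p(\phi)$ is positive definite and we let $\eps_\phi$ be its least eigenvalue. Otherwise
$\xi^T C \xi=-1$ for some $C \in M(\phi)$ and $\xi \in \RR^\nu$. With the standard basis
$e_1,\ldots,e_\nu$ we get
\[
-I_\nu=\sum_{i=1}^\nu (\xi e_i^T)^T C (\xi e_i^T) \in M(\phi).
\]
So $M(\phi)$ contains all symmetric matrices, and any $\eps_\phi>0$ will do.
\end{proof}

For algebras of ordinary or trigonometric polynomials, the maximal cone can be replaced by finitely
many applications of Lemma \ref{boundary}.

\begin{rem}
Suppose that $R$ is generated by $x_1,\ldots,x_d$, while $A$ is arbitrary. We prove
$(2) \Rightarrow (1)$ without the axiom of choice. We may assume that $M$ is proper. Put
$\lambda:=\lambda_M(p)$ and $N_0:=M+R(p-\lambda)$, and define for $i=1,\ldots,d$
\[
t_i:=\lambda_{N_{i-1}}(x_i \otimes 1), \qquad N_i:=N_{i-1}+R\big((x_i-t_i) \otimes 1\big).
\]
By Lemma \ref{boundary}, all these cones are proper. The last one contains $I \otimes 1$, where $I$
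is the ideal generated by the elements $x_i-t_i$. Hence $1 \notin I$, so $R=\RR \oplus I$ and $I$ is
the kernel of some $\phi \in \Hom(R,\RR)$. For $r \in I$, $a \in A_h$ and real $\delta>0$,
\[
2\, r \otimes a+\delta(1 \otimes a^2)
=\delta^{-1}\big(r \otimes 1+\delta(1 \otimes a)\big)^2-\delta^{-1} r^2 \otimes 1 \in N_d.
\]
Since $N_d$ is archimedean and $\delta$ is arbitrary, it follows that $b+\eta \in N_d$ for all
$b \in I \otimes A_h$ and all real $\eta>0$. By (2), there is $m \in M$ such that
$b:=p-\eps_\phi-m$ vanishes at $\phi$, i.e. lies in $I \otimes A_h$. Then
\[
\lambda-\tfrac12 \eps_\phi=(b+\tfrac12 \eps_\phi)+m+(\lambda-p) \in N_d.
\]
As $N_d$ is proper, $\lambda \ge \frac12 \eps_\phi>0$, and (1) follows.
\end{rem}

\end{document}
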